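\documentclass[a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\K}{\mathbf{K}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\lk}{\preccurlyeq}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Linf}{\mathfrak{L}_{\infty,\infty}}
\newcommand{\rmod}{R\text{-}\mathrm{Mod}}
\newcommand{\zmod}{\Z\text{-}\mathrm{Mod}}
\newcommand{\LS}{\mathrm{LS}}
\newcommand{\ortp}{\mathrm{ortp}}
\newcommand{\ran}{\mathrm{ran}}
\newcommand{\hgt}{\mathrm{ht}}
\newcommand{\ess}{\mathrm{ess}}
\newcommand{\step}[2]{\par\smallskip\noindent$(*_{#1})$ #2\par\smallskip\noindent Why $(*_{#1})$? }

\theoremstyle{definition}
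\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{context}[theorem]{Context}
\newtheorem{question}[theorem]{Question}
\newtheorem{introthm}{Theorem}
\newtheorem{introq}[introthm]{Question}

\title[Pure semisimple rings and $\mu$-AECs of modules]{Pure semisimple rings and the stability of $\mu$-abstract elementary classes of modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Carnevale and Paolini showed that a tame $\mu$-AEC of modules is almost stable if its strong submodel relation is syntactic, that is, definable in infinitary logic. We determine what happens without this hypothesis. We prove three theorems.

1. In ZFC there is a fully tame $\aleph_1$-AEC of torsion-free abelian groups which has a monster model and is unstable in every cardinal in which it has a model. So the Baur--Fisher stability theorem fails for $\mu$-AECs, even with amalgamation and tameness.

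2. A ring $R$ is left pure semisimple if and only if all $\mu$-AECs of $R$-modules are almost stable for tuples of every length, if and only if all their strong submodel relations are syntactic, if and only if the relations of $\lambda$-purity are cofinal among the strong submodel relations on $\rmod$ which refine direct summands.

3. If $V=L$, then some $\aleph_1$-AEC consisting of all abelian groups, with a relation refining direct summands, is not almost stable.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The model theory of modules rests on the theorem of Baur \cite{baur} and Fisher \cite{fisher} that every complete first-order theory of modules is stable. Much recent work asks how far this theorem reaches beyond first-order logic. One setting for the question is Shelah's framework of abstract elementary classes (AECs). A wider one is that of $\mu$-AECs \cite{bglrv}, which need only be closed under $\mu$-directed unions, and which correspond to accessible categories whose morphisms are monomorphisms. Carnevale and Paolini \cite{cp} made the case that module theory needs the wider setting: it covers pure-injective and cotorsion modules, $\lambda$-pure submodules and balanced subgroups. They proved stability for all of these classes.

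\smallskip
Such results suggest that stability might be forced by linearity alone. In this paper we show that it is not, and we identify the rings over which it is.

\subsection{Stability for $\mu$-AECs of abelian groups}

Mazari-Armida \cite[Question~2.12]{mazfuchs} asked whether every AEC of modules with pure embeddings is stable. Paolini and Shelah \cite{ps} gave a counterexample, and a variation was found by Herden, Mazari-Armida and Walton \cite{hmw}. These examples owe their instability to a failure of amalgamation. Indeed, \cite{ps} also shows that every tame AEC of modules is \emph{almost stable}, meaning that few types over a model are realized in any one extension. For AECs with amalgamation this is the same as stability.

The proof uses the definability of the strong submodel relation of an AEC in $\Linf$, which is due to Shelah and Villaveces \cite{sv}. Carnevale and Paolini call a relation with this property \emph{syntactic}, and they prove that every tame $\mu$-AEC of modules with a syntactic relation is almost stable \cite[Theorem~5.3]{cp}. They report that Boney and Walker have found a non-syntactic $\aleph_1$-AEC, but no example was known among modules. This leaves the following problem, whose second half is \cite[Question~5.5]{cp}.

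\begin{introq}\label{q:main}
Is every tame $\mu$-AEC of modules almost stable? Is the strong submodel relation of a $\mu$-AEC of modules always syntactic?
\end{introq}

Both answers are negative, even when there is a monster model.

\begin{introthm}[Theorem~\ref{thm:groups}]\label{intro:groups}
There is an $\aleph_1$-AEC of torsion-free abelian groups which has amalgamation, joint embedding and chain bounds, and is fully $2^{\aleph_0}$-tame. It has models exactly in the infinite cardinals $\lambda=\lambda^{\aleph_0}$, and it is almost $\lambda$-stable for none of them.
\end{introthm}

As far as we know, this is the first unstable $\mu$-AEC of modules with amalgamation. Since the theorem holds in ZFC, large cardinals cannot replace the syntactic hypothesis either.

\subsection{A dichotomy for arbitrary rings}

Nothing is special about $\Z$ here. A ring is \emph{left pure semisimple} if all its left modules are pure-injective. Mazari-Armida \cite{mazpss} characterized these rings by the superstability of one class, that of all modules with pure embeddings. Our main theorem says that they are exactly the rings over which \emph{all} $\mu$-AECs are well behaved. In its statement $\mu$ ranges over all regular cardinals.

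\begin{introthm}[Section~\ref{sec:pss}]\label{intro:main}
The following are equivalent for a ring $R$.
\begin{enumerate}[(1),leftmargin=*]
\item $R$ is left pure semisimple.
\item Every $\mu$-AEC of $R$-modules is almost stable in every length (cf.~\ref{def:stable}).
\item If $(\K,\lk)$ is a $\mu$-AEC of $R$-modules, then $\lk$ is syntactic.
\item If $(\rmod,\lk)$ is a $\mu$-AEC and $\lk$ refines direct summands, then $\lk$ is syntactic.
\item If $(\rmod,\lk)$ is a $\mu$-AEC and $\lk$ refines direct summands, then $\lk$ refines $\lambda$-purity for some $\lambda$.
\end{enumerate}
\end{introthm}

This answers all three parts of \cite[Question~5.5]{cp}, for each ring. The proof also answers \cite[Question~5.6]{cp}, since our relations cannot even be strengthened to syntactic ones. We note that over a general ring our counterexample to (2) uses infinite tuples, and that we do not claim amalgamation for it.

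\subsection{Relations that refine direct summands}

The AEC relations on $\rmod$ which refine direct summands form a lattice, studied by Hyttinen, Mazari-Armida and Paolini \cite{hmp}. For $\mu$-AECs, Carnevale and Paolini prove condition (5) above under an extra axiom called strong coherence, and deduce almost stability \cite[Section~7.6]{cp}. They leave open whether either conclusion needs that axiom. Theorem~\ref{intro:main} shows that the first does. The next result shows that without it the second is not provable in ZFC.

\begin{introthm}[Theorem~\ref{thm:heights}]\label{intro:heights}
There is an $\aleph_1$-AEC $(\zmod,\lk)$ such that $\lk$ refines direct summands, is not syntactic, and refines $\lambda$-purity for no $\lambda$. If $V=L$, then it is not almost stable.
\end{introthm}

\subsection{Methods}

To code a linear order into a module we must prevent automorphisms from erasing it. The obstacle is that two self-embeddings $f,g$ of the order can make $1+f-g$ an automorphism of its linearization. We therefore colour the $\omega$-sequences of the order so that no non-trivial self-embedding remains. This use of the axiom of choice goes back to Erd\H{o}s and Rado \cite{er}, and it is related to the rigid relations of Vop\v{e}nka, Pultr and Hedrl\'{\i}n \cite{vph}. The resulting class keeps amalgamation and chain bounds.

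We linearize it by the finite support argument of Prze\'zdziecki \cite{prz} (see also \cite{gp}), which we reprove in Lemma~\ref{lem:support}. For abelian groups we then use algebraically independent $p$-adic integers, as in Corner \cite{corner}. Over a general ring there need be no rigid modules. Asgharzadeh, Golshani and Shelah \cite{ags} use the black box to control endomorphisms up to small ones over rings that are not pure semisimple. We need less, and we prove it directly (Theorem~\ref{thm:realize}) by a diagonalization in the style of Shelah's work on $p$-groups \cite{shp}. The relations of Theorem~\ref{intro:heights} compare transfinite heights. The undefinability of comparison of well-orders in $\Linf$ goes back to Malitz \cite{malitz}.

\section{Preliminaries}

\subsection{Abstract classes}

We follow the terminology of \cite{cp}. Modules are left modules, and $\mu$ is a regular cardinal.

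\begin{definition}
A \emph{$\mu$-AEC of $R$-modules} is a pair $\cK=(\K,\lk)$, where $\K$ is a non-empty class of $R$-modules and $\lk$ is a partial order on $\K$ contained in the submodule relation $\leq$. Both are invariant under isomorphism, and the following hold.
\begin{enumerate}[(1),leftmargin=*]
\item (Coherence) If $M_0\leq M_1\lk N$ and $M_0\lk N$, then $M_0\lk M_1$.
\item (Unions) The union $M$ of a $\mu$-directed $\lk$-system $(M_j)$ lies in $\K$, and $M_j\lk M$ for all $j$. If $M_j\lk N$ for all $j$, then $M\lk N$.
\item (L\"owenheim--Skolem) There is $\theta=\theta^{<\mu}\geq|R|+\mu$ such that each $A\subseteq N\in\K$ is contained in some $M\lk N$ with $|M|\leq|A|^{<\mu}+\theta$. The least such $\theta$ is $\LS(\cK)$.
\end{enumerate}
\end{definition}

A \emph{$\cK$-embedding} is an embedding $f\colon M\to N$ with $f(M)\lk N$. The class has \emph{$\infty$-AP} if any set of $\cK$-embeddings with a common domain can be amalgamated. It has \emph{JEP} if any two models $\cK$-embed in a third, and \emph{chain bounds} if every well-ordered $\lk$-chain has an upper bound. Amalgamation, JEP and chain bounds together are equivalent to the existence of monster models \cite[Theorem~7.10]{lrv}.

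Let $M\lk N_\ell$ and $\bar a_\ell\in N_\ell^\gamma$ for $\ell=1,2$. Relate $(\bar a_1,N_1)$ and $(\bar a_2,N_2)$ if there are $\cK$-embeddings $f_\ell\colon N_\ell\to N$ fixing $M$ with $f_1(\bar a_1)=f_2(\bar a_2)$. The \emph{orbital types} $\ortp(\bar a/M;N)$ are the classes of the transitive closure of this relation. Under amalgamation the relation is already transitive. The class is \emph{fully $\theta$-tame} if any two distinct types over a model $M$ differ over some $M_0\lk M$ with $|M_0|\leq\theta$.

\begin{definition}\label{def:stable}
Let $\cK$ be a $\mu$-AEC.
\begin{enumerate}[(1),leftmargin=*]
\item $\cK$ is \emph{almost $(\lambda,\gamma)$-stable} if, whenever $M\lk N$ and $|M|=\lambda$, the tuples in $N^\gamma$ have at most $\lambda$ orbital types over $M$.
\item A cardinal $\lambda$ is \emph{good} if $\lambda=\lambda^{<\mu}\geq\LS(\cK)$.
\item $\cK$ is \emph{almost stable in length $\gamma$} if it is almost $(\lambda,\gamma)$-stable for unboundedly many good $\lambda$.
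\end{enumerate}
We omit $\gamma$ when $\gamma=1$.
\end{definition}

We restrict to good cardinals because in other cardinals a $\mu$-AEC may have no models, and is then stable vacuously. The theorems of \cite{ps,cp} quoted above yield almost stability in this sense.

\begin{definition}[{\cite[Definition~4.3]{cp}}]
The relation $\lk$ is \emph{$\kappa$-syntactic} if there is a formula $\varphi(\bar x)\in\Linf$ such that, whenever $N\in\K$ and $\bar a\in N^\kappa$ enumerates a submodule $M$, we have $N\models\varphi(\bar a)$ if and only if $M\in\K$ and $M\lk N$. It is \emph{syntactic} if this holds for unboundedly many $\kappa$, or equivalently for all large $\kappa$ \cite[Remark~4.4]{cp}.
\end{definition}

The next fact is due to Shelah \cite{sh977}. Banerjee \cite{banerjee} gives an independent proof, and the statement is the corollary in the last section of his paper.

\begin{fact}\label{fact:noorder}
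For every formula $\psi(\bar x,\bar y)\in\Linf$ in the language of $R$-modules there is a cardinal $\theta$ such that no $R$-module contains a sequence $(\bar a_\alpha)_{\alpha<\theta}$ in which $\psi(\bar a_\alpha,\bar a_\beta)$ holds exactly when $\alpha<\beta$.
\end{fact}

An \emph{invariant relation} on $\cK$ is a family $\rho_N\subseteq N^\delta$ $(N\in\K)$ which is preserved and reflected by all $\cK$-embeddings. An invariant relation $<$ between $\gamma$-tuples has \emph{long chains} if for every $\theta$ some $N\in\K$ contains $(\bar a_\alpha)_{\alpha<\theta}$ with $\bar a_\alpha<_N\bar a_\beta$ exactly when $\alpha<\beta$.

\begin{lemma}\label{lem:invariant}
Let $\cK=(\K,\lk)$ be a $\mu$-AEC of $R$-modules.
\begin{enumerate}[(1),leftmargin=*]
\item If $\rho$ is invariant and $M\lk N$, then the set of tuples $\bar b$ from $M$ with $\bar b^\frown\bar a\in\rho_N$ depends only on $\ortp(\bar a/M;N)$.
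\item Suppose that $\cK$ has an invariant relation with long chains. If $(\K,\lk')$ is a $\mu'$-AEC and ${\lk'}\subseteq{\lk}$, then $\lk'$ is not syntactic.
\end{enumerate}
\end{lemma}
\begin{proof}
Item (1) is immediate from the definitions. For (2), let $<$ be the relation, between $\gamma$-tuples. Suppose that $\varphi$ shows $\lk'$ to be $\kappa$-syntactic, where $\kappa\geq|\gamma|$ is good for $(\K,\lk')$. Then $\bar a<_N\bar b$ if and only if $\bar a<_M\bar b$ for some $M\lk'N$ of size at most $\kappa$ containing both tuples. The triples $(M,\bar a,\bar b)$ with $|M|\leq\kappa$ and $\bar a<_M\bar b$, each with an enumeration of $M$ of length $\kappa$, have only a set of atomic diagrams. Let $\delta(\bar z,\bar x,\bar y)$ be their disjunction. Then $\exists\bar z(\varphi(\bar z)\wedge\delta(\bar z,\bar x,\bar y))$ defines $<_N$ in every $N\in\K$. This contradicts Fact~\ref{fact:noorder}.
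\end{proof}

\subsection{Module theory}

A submodule $M\leq N$ is \emph{$\mu$-pure} if every system of fewer than $\mu$ linear equations with parameters in $M$ which is solvable in $N$ is solvable in $M$. As in \cite{cp}, we say that $\lk_1$ \emph{refines} $\lk_2$ if $M\lk_2N$ implies $M\lk_1N$.

\begin{fact}[{\cite[Sections~4 and~7.1]{cp}}]\label{fact:pure}
With $\mu$-purity, $\rmod$ is a $\mu$-AEC, and $\mu$-purity is syntactic.
\end{fact}

We also use that pp-formulas define subgroups, are preserved by homomorphisms, and are evaluated coordinatewise in direct sums and products.

\begin{fact}\label{fact:pss}
\begin{enumerate}[(1),leftmargin=*]
\item \cite[Theorem~4.4.5]{prest} $R$ is left pure semisimple if and only if no $R$-module has an infinite strictly descending chain of pp-definable subgroups.
\item \cite[Section~4.5.1]{prest} If $R$ is left pure semisimple, then every $R$-module is a direct sum of finitely presented modules with local endomorphism rings.
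\item (Azumaya, \cite[Theorem~12.6]{af}) If $N=\bigoplus_jN_j$ and each $N_j$ has a local endomorphism ring, then each indecomposable summand of $N$ is isomorphic to some $N_j$.
\end{enumerate}
\end{fact}

\section{Coloured orders and their linearizations}\label{sec:orders}

In this section we introduce a class of rigid structures with good amalgamation properties. We then show that rigidity survives linearization.

\subsection{Coloured orders}

For $y\in X^\omega$ let $y^+$ be its shift, so $y^+(n)=y(n+1)$.

\begin{definition}
A \emph{coloured order} is a non-empty linear order $X$ with a set $P$ of injective sequences in $X^\omega$ such that, for each injective $y$, exactly one of $y,y^+$ lies in $P$. An \emph{embedding} $f\colon X\to X'$ is a strictly increasing map such that $y\in P$ if and only if $f\circ y\in P'$.
\end{definition}

Non-empty subsets of a coloured order are coloured orders with the induced structure.

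\begin{lemma}\label{lem:rigid}
The only embedding of a coloured order into itself is the identity. Hence, if $X$ and $X'$ embed in each other, then there is exactly one embedding $X\to X'$, and it is an isomorphism.
\end{lemma}
\begin{proof}
Suppose $f(x)\neq x$. The sequence $y(n)=f^n(x)$ is strictly monotone and $f\circ y=y^+$, which is impossible. For the second statement, any two embeddings in opposite directions must be mutually inverse.
\end{proof}

\begin{lemma}\label{lem:extend}
Let $X$ be a non-empty linear order. Let $(X_j)$ be a family of subsets carrying colourings $P_j$, where $P_j$ and $P_k$ agree on $(X_j\cap X_k)^\omega$. Then some colouring of $X$ induces all the $P_j$. In particular, every non-empty linear order has a colouring.
\end{lemma}
\begin{proof}
Call injective sequences $y,z$ equivalent if deleting the first $m$ terms of $y$ and the first $n$ terms of $z$ gives the same sequence, for some $m,n$. By injectivity, $m-n$ is determined by $y$ and $z$. So each class can be coloured in exactly two ways, and the colour of one member decides which. If a class meets $X_j^\omega$, then $P_j$ prescribes one of the two. If it also meets $X_k^\omega$, then a common tail lies in $(X_j\cap X_k)^\omega$, so the two prescriptions agree. On the remaining classes we choose arbitrarily.
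\end{proof}

Any family of linear orders has a disjoint amalgam over a common suborder. So Lemma~\ref{lem:extend} gives coloured orders $\infty$-AP, JEP and chain bounds. We shall also use the following standard fact.

\begin{fact}\label{fact:cuts}
For every infinite $\lambda$ there are a linear order $X$ and $X_0\subseteq X$ of size $\lambda$ such that the elements of $X$ determine more than $\lambda$ cuts of $X_0$.
\end{fact}

\subsection{Marked groups}

Fix the index set $I=\{0,\mathsf l,\mathsf r,\mathsf o,+,-\}\sqcup\omega^\omega$.

\begin{definition}
A \emph{marked group} is an abelian group $W$ with subgroups $W^i$ $(i\in I)$, its \emph{marks}, where $W^0=W$. Homomorphisms must send each mark into the corresponding mark. We call $W$ \emph{free} if $W$ and all the groups $W/W^i$ are free abelian. In that case, for any abelian group $E$, we mark $E\otimes W$ by the subgroups $E\otimes W^i$.
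\end{definition}

\begin{definition}
Let $X$ be a coloured order and let $\Z[X^\omega]$ be the free abelian group on $X^\omega$. For $s\in\omega^\omega$ let $s^*$ be the endomorphism with $s^*y=y\circ s$. Let $W(X)=\Z[X^\omega]\oplus\Z[X^\omega]$, with the following marks.
\begin{enumerate}[(a),leftmargin=*]
\item $W^{\mathsf l}$ and $W^{\mathsf r}$ are the two summands.
\item For $s\in\omega^\omega$, $W^s=\{(v,s^*v)\mid v\in\Z[X^\omega]\}$.
\item $W^{\mathsf o}$ is spanned by the $(y,0)$ with $y(0)<y(2)$.
\item $W^+$ is spanned by the $(y,0)$ with $(y(2n))_{n<\omega}\in P$, and $W^-$ by the remaining $(y,0)$.
\end{enumerate}
For $x\in X$ we write $\hat x=((x,x,\dots),0)\in W(X)$.
\end{definition}

The marked group $W(X)$ is free. An embedding $f$ induces a homomorphism $W(f)$. If $X_0\subseteq X$, then $E\otimes W(X_0)$ is a subgroup of $E\otimes W(X)$ with the induced marks. The argument for the next lemma is that of \cite{prz}.

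\begin{lemma}\label{lem:support}
Let $E$ be an abelian group and $h\colon W(X)\to E\otimes W(X')$ a homomorphism of marked groups. Then there are a finite set $F$ of embeddings $X\to X'$ and elements $e_f\in E$ such that $h(v)=\sum_{f\in F}e_f\otimes W(f)(v)$ for all $v$.
\end{lemma}
\begin{proof}
The marks $\mathsf l$, $\mathsf r$ and $\mathrm{id}_\omega$ show that $h=h_0\oplus h_0$ for some $h_0\colon\Z[X^\omega]\to E\otimes\Z[X'^\omega]$. The marks $s$ show that $h_0$ commutes with every $s^*$.

\step1{For each $y\in X^\omega$ there are a unique finite set $F_y$ of maps $\ran(y)\to X'$ and non-zero $e_{y,g}\in E$ with $h_0(y)=\sum_{g\in F_y}e_{y,g}\otimes(g\circ y)$. If $\ran(z)\subseteq\ran(y)$, then $h_0(z)=\sum_{g\in F_y}e_{y,g}\otimes(g\circ z)$, and so $|F_z|\leq|F_y|$.}
Let $s(m)$ be the least $k$ with $y(k)=y(m)$. Then $h_0(y)=s^*h_0(y)$. So every sequence occurring in $h_0(y)$ is constant on the fibres of $y$, and is $g\circ y$ for a unique $g$. For the second statement, write $z=y\circ s'$.

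\step2{There are a sequence $y_0$, a finite set $F$ of maps $X\to X'$ which are pairwise distinct on $\ran(y_0)$, and non-zero $e_f$, such that $h_0(z)=\sum_{f\in F}e_f\otimes(f\circ z)$ for all $z$.}
Any countably many ranges are contained in a single range. By $(*_1)$ the numbers $|F_y|$ are therefore bounded, and we choose $y_0$ with $|F_{y_0}|$ maximal. If $\ran(y_0)\subseteq\ran(z)\subseteq\ran(y)$, then $|F_z|=|F_y|$. So restriction is a bijection $F_y\to F_z$ which preserves coefficients. Hence the extensions of each $g\in F_{y_0}$ glue to a single map $f\colon X\to X'$, and these maps are as required.

\step3{Each $f\in F$ is an embedding.}
Given $z\in X^\omega$, let $y(2n)=z(n)$ and $y(2n+1)=y_0(n)$. The sequences $f\circ y$ $(f\in F)$ are distinct, so each of them occurs in $h_0(y)$. The mark $\mathsf o$ now shows that $z(0)<z(1)$ implies $f(z(0))<f(z(1))$. The marks $+$ and $-$ show that $z\in P$ if and only if $f\circ z\in P'$.
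\end{proof}

\begin{lemma}\label{lem:iso}
Let $E\neq0$. Every isomorphism of marked groups $h\colon E\otimes W(X)\to E\otimes W(X')$ equals $\varepsilon\otimes W(f)$ for a unique automorphism $\varepsilon$ of $E$ and a unique isomorphism $f\colon X\to X'$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:support} to the maps $v\mapsto h(e\otimes v)$, and likewise for $h^{-1}$. Since $h\neq0$, the orders embed in each other. By Lemma~\ref{lem:rigid} there is just one embedding $f\colon X\to X'$, and it is an isomorphism. So $h(e\otimes v)=\varepsilon(e)\otimes W(f)(v)$ for a unique map $\varepsilon$, which is additive and bijective because $h$ is.
\end{proof}

Fix $E\neq0$. Let $\mathbf W_E$ be the class of marked groups isomorphic to some $E\otimes W(X)$. For $U\in\mathbf W_E$ and a subgroup $U'$ with the induced marks, write $U'\sqsubseteq U$ if some isomorphism $U\to E\otimes W(X)$ maps $U'$ onto $E\otimes W(X_0)$ for a non-empty $X_0\subseteq X$. By Lemma~\ref{lem:iso}, every such isomorphism then does so.

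\begin{lemma}\label{lem:unions}
The relation $\sqsubseteq$ is a partial order on $\mathbf W_E$ which satisfies coherence and the axiom of unions for $\aleph_1$-directed systems.
\end{lemma}
\begin{proof}
The $\sqsubseteq$-subgroups of $E\otimes W(X)$ correspond to the non-empty subsets of $X$, and the correspondence preserves inclusion in both directions. It also preserves $\aleph_1$-directed unions, since an $\omega$-sequence in such a union lies in one member. This gives everything except the first sentence of the axiom of unions.

For that, let $(U_j)$ be an $\aleph_1$-directed system, and choose isomorphisms $U_j\cong E\otimes W(X_j)$. By Lemma~\ref{lem:iso} the inclusions become maps $\varepsilon_{jk}\otimes W(f_{jk})$. By uniqueness the $\varepsilon_{jk}$ compose correctly, as do the $f_{jk}$. Restrict to the indices above some $j_0$, and compose the $j$th isomorphism with $\varepsilon_{j_0j}^{-1}\otimes1$. Now all $\varepsilon_{jk}$ are the identity. The direct limit $X$ of the $X_j$ is a coloured order, because each $\omega$-sequence comes from one $X_j$. The union of the $U_j$ is isomorphic to $E\otimes W(X)$, compatibly with the given isomorphisms.
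\end{proof}

\section{An unstable class of abelian groups with a monster model}

In this section we prove Theorem~\ref{intro:groups}, in the following form.

\begin{theorem}\label{thm:groups}
There is an $\aleph_1$-AEC $\cK=(\K,\lk)$ of torsion-free abelian groups with $\LS(\cK)=2^{\aleph_0}$ such that:
\begin{enumerate}[(1),leftmargin=*]
\item every $\cK$-embedding is pure;
\item $\cK$ has $\infty$-AP, JEP and chain bounds;
\item $\cK$ is fully $2^{\aleph_0}$-tame;
\item the sizes of models are the infinite $\lambda=\lambda^{\aleph_0}$, and $\cK$ is almost $\lambda$-stable for none of them;
\item no relation ${\lk'}\subseteq{\lk}$ which makes $\K$ a $\mu$-AEC is syntactic.
\end{enumerate}
\end{theorem}

\subsection{The groups}

Fix a prime $p$. Let $\Z_{(p)}$ be the localization of $\Z$ at $p$, and let $J_p\subseteq\Q_p$ be the $p$-adic integers and numbers. Choose $w_i\in J_p$ $(i\in I)$ algebraically independent over $\Q$. For a coloured order $X$, write $W=W(X)$ and define, inside $\Q_p\otimes W$,
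\[
A(X)=(J_p\otimes W)\cap\Bigl(\Q\otimes W+\sum_{i\in I}w_i(\Q\otimes W^i)\Bigr).
\]
This is a torsion-free $\Z_{(p)}$-module of size $|X|^{\aleph_0}+2^{\aleph_0}$. An embedding $f$ induces an embedding $A(f)$.

Each $a\in A(X)$ involves finitely many basis elements of $W$. Let $\|a\|\subseteq X$ be the countable union of the ranges of these sequences. The numbers $1$ and $w_i$ are linearly independent over $\Q$, and $W(X_0)$ has the induced marks. Hence, for non-empty $X_0\subseteq X$,
\begin{equation}\label{eq:support}
A(X_0)=A(X)\cap(\Q_p\otimes W(X_0))=\{a\in A(X)\mid\|a\|\subseteq X_0\}.
\end{equation}

\begin{lemma}\label{lem:corner}
Every group isomorphism $h\colon A(X)\to A(X')$ equals $e\,A(f)$ for a unit $e$ of $\Z_{(p)}$ and an isomorphism $f\colon X\to X'$.
\end{lemma}
\begin{proof}
Write $W=W(X)$ and $W'=W(X')$, and let $\hat h\colon J_p\otimes W\to J_p\otimes W'$ be the $J_p$-linear extension of $h{\restriction}W$. For each $k$, every $a\in A(X)$ is congruent to an element of $W$ modulo $p^kA(X)$. So $h(a)-\hat h(a)$ is divisible by all $p^k$ in $J_p\otimes W'$, and $h$ agrees with $\hat h$ on $A(X)$.

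Let $v\in W$, and write $h(v)=v'+\sum_jw_jv_j'$ with $v',v_j'\in\Q\otimes W'$. Since $w_0v\in A(X)$, we have $w_0v'+\sum_jw_0w_jv_j'\in A(X')$. By algebraic independence all $v_j'$ vanish, so $h(v)\in\Z_{(p)}\otimes W'$. If $v\in W^i$, then also $w_ih(v)\in A(X')$. So $h(v)\in\Q\otimes W'^i$, and hence $h(v)\in\Z_{(p)}\otimes W'^i$, as $W'/W'^i$ is free.

By Lemma~\ref{lem:support}, $h$ is a $\Z_{(p)}$-linear combination of maps $A(f)$, and similarly for $h^{-1}$. By Lemma~\ref{lem:rigid}, $h=eA(f)$ and $h^{-1}=e'A(f^{-1})$ for an isomorphism $f$, and then $ee'=1$.
\end{proof}

Let $\K$ be the class of groups isomorphic to some $A(X)$. Put $M\lk N$ if some isomorphism $N\to A(X)$ maps $M$ onto $A(X_0)$ for a non-empty $X_0\subseteq X$. By Lemma~\ref{lem:corner}, every such isomorphism then does so. The $\cK$-embeddings $A(X)\to A(X')$ are exactly the maps $eA(f)$, with $e$ a unit and $f$ an embedding.

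\subsection{The proof of Theorem~\ref{thm:groups}}

\begin{proof}
\step1{$\cK$ is an $\aleph_1$-AEC with $\LS(\cK)=2^{\aleph_0}$, and (1) holds.}
The proof of Lemma~\ref{lem:unions} applies with units of $\Z_{(p)}$ in place of automorphisms of $E$, by Lemma~\ref{lem:corner} and \eqref{eq:support}. A set $B\subseteq A(X)$ is contained in $A(X_0)$ for any non-empty $X_0\supseteq\bigcup_{a\in B}\|a\|$, which gives the L\"owenheim--Skolem axiom. By \eqref{eq:support}, $A(X)/A(X_0)$ is torsion-free, which gives (1).

\step2{Item (2) holds.}
Given $\cK$-embeddings $e_jA(f_j)\colon A(X_0)\to A(X_j)$, amalgamate the $f_j$ by embeddings $g_j\colon X_j\to X$. The maps $e_j^{-1}A(g_j)$ then form an amalgam. JEP follows from JEP for coloured orders. After rescaling by units as in Lemma~\ref{lem:unions}, any $\lk$-chain is isomorphic to a chain $(A(X_\alpha))$ with $(X_\alpha)$ increasing. Colour $X=\bigcup_\alpha X_\alpha$ by Lemma~\ref{lem:extend}. Then $A(X)$ is an upper bound.

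\smallskip
To compare two types over a model, we may assume that the model is $A(X_0)$ and that the types are realized by tuples $\bar a_\ell$ in $A(X_\ell)$, where $X_0\subseteq X_\ell$ for $\ell=1,2$. Let $Z_\ell$ be the union of the sets $\|a\|$ for $a$ in $\bar a_\ell$.

\step3{Let $\emptyset\neq X'\subseteq X_0$. The two tuples have the same type over $A(X')$ if and only if there is an isomorphism $f\colon X'\cup Z_1\to X'\cup Z_2$ fixing $X'$ with $A(f)(\bar a_1)=\bar a_2$. Moreover, $f{\restriction}Z_1$ is determined by $\bar a_1$ and $\bar a_2$.}
Such an $f$ gives equality of types, since $A(X'\cup Z_\ell)\lk A(X_\ell)$. Conversely, if the types are equal, then by amalgamation there are $\cK$-embeddings $e_\ell A(f_\ell)$ into one group $A(X)$ which agree on $A(X')$ and identify the two tuples. Evaluating at $\hat x$ for $x\in X'$, we get $e_1=e_2$ and $f_1{\restriction}X'=f_2{\restriction}X'$. Hence $f_1(Z_1)=f_2(Z_2)$, and we take the restriction of $f_2^{-1}f_1$.

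For the last statement, let $a_1,a_2$ be corresponding entries. In each summand of $W$, the map $y\mapsto f\circ y$ sends the finitely many sequences occurring in $a_1$ onto those occurring in $a_2$. It preserves the lexicographic order, so it is the unique such bijection. This determines $f$ on $\|a_1\|$.

\step4{Item (3) holds.}
Suppose that the types agree over $A(X')$ for all non-empty countable $X'\subseteq X_0$. The isomorphisms given by $(*_3)$ agree on $Z_1$, so they glue to a map $X_0\cup Z_1\to X_0\cup Z_2$. This map is an isomorphism, as each countable set lies in some $X'\cup Z_1$. By $(*_3)$ the types agree over $A(X_0)$.

\step5{Items (4) and (5) hold.}
Put $a<_Na'$ if some isomorphism $N\to A(X)$ sends $a,a'$ to $e\hat x,e'\hat x'$ with $e,e'\in\Z_{(p)}\setminus\{0\}$ and $x<x'$. By the description of $\cK$-embeddings this relation is invariant. It has long chains because every linear order can be coloured. So (5) follows from Lemma~\ref{lem:invariant}(2).

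The sizes of models are as stated, since $|A(X)|=|X|^{\aleph_0}+2^{\aleph_0}$. Given $\lambda=\lambda^{\aleph_0}$, take $X_0\subseteq X$ as in Fact~\ref{fact:cuts} and colour $X$. Then $|A(X_0)|=\lambda$. By Lemma~\ref{lem:invariant}(1), the elements $\hat x$ of $A(X)$ have more than $\lambda$ types over $A(X_0)$.
\end{proof}

\section{Marked groups inside the category of $R$-modules}\label{sec:rings}

In this section we work over an arbitrary ring that is not left pure semisimple. We attach a marked group $\Phi(N)$ to every module $N$, and show that every free marked group arises in this way, up to a fixed group of coefficients. We then pull the class $\mathbf W_E$ back along $\Phi$.

\begin{context}\label{ctx:ring}
\begin{enumerate}[(1),leftmargin=*]
\item $R$ is not left pure semisimple.
\item $C$ is a module and $\varphi_n(x)$ $(n<\omega)$ are pp-formulas such that the chain $(\varphi_n(C))$ is strictly descending (Fact~\ref{fact:pss}(1)). Taking conjunctions, we assume that $\varphi_{n+1}$ implies $\varphi_n$ in all modules. We write $N[n]=\varphi_n(N)$.
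\item $\kappa_n=\beth_{n+1}(|C|+|R|+2^{\aleph_0})^+$, $\kappa=\sup_n\kappa_n$ and $\mu=(2^\kappa)^+$. Thus $\prod_n\kappa_n=2^\kappa$, and $\nu<\kappa_n$ implies $\nu^{\aleph_0}<\kappa_n$.
\item $T$ is a disjoint union of sets $T_n$ with $|T_n|=\kappa_n$. A \emph{thread} is a sequence $\eta\in\prod_nT_n$, which we identify with its range.
\end{enumerate}
\end{context}

\subsection{A family of threads}

Two sets are \emph{almost disjoint} if their intersection is finite. A \emph{task} is a tuple $(i,J,(A_n)_{n\in J},w,S)$ in which $i\in I$, the set $J\subseteq\omega$ is infinite, each $A_n\subseteq T_n$ has size $\kappa_n$, the map $w\colon T\to T$ is injective on each $A_n$, and $S$ assigns a countable set $S(t)\subseteq T$ to each $t\in T$.

\begin{lemma}\label{lem:threads}
There is a family $\Lambda=\bigsqcup_{i\in I}\Lambda_i$ of pairwise almost disjoint threads such that every task has a \emph{solution}. This is a thread $\eta\in\Lambda_i$ such that, writing $w_n=w(\eta_n)$ for $n\in J$:
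\begin{enumerate}[(a),leftmargin=*]
\item $\eta_n\in A_n$, and $w_n\notin S(\eta_m)$ for all $m<n$;
\item the $w_n$ are distinct, and $w_n\in\eta$ only if $w_n=\eta_n$;
\item $\{w_n\mid n\in J\}$ is almost disjoint from every thread in $\Lambda\setminus\{\eta\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
For a task and a thread $\eta$, put $D(\eta)=\eta\cup\{w(\eta_n)\mid n\in J\}$.

\step1{For each task there are $2^\kappa$ threads $\eta$ satisfying (a) and (b) for which the sets $D(\eta)$ are pairwise almost disjoint.}
We choose $t_\sigma\in T_n$ for each $\sigma\in\prod_{m\leq n}\kappa_m$. Put $D_\sigma=\{t_\sigma,w(t_\sigma)\}$ if $n\in J$, and $D_\sigma=\{t_\sigma\}$ otherwise. We require the sets $D_\sigma$ to be pairwise disjoint. For $n\in J$ we also require that $t_\sigma\in A_n$, and that $w(t_\sigma)\notin S(t_\tau)$ for every non-empty proper initial segment $\tau$ of $\sigma$. We proceed by recursion on $n$, listing the sequences $\sigma$ of level $n$ in order type $\kappa_n$. At each step fewer than $\kappa_n$ points must be avoided, and each excludes at most two candidates. So the choice is possible. Each element of $\prod_n\kappa_n$ now gives a thread, and these threads are as required.

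\smallskip
There are $2^\kappa$ tasks, and we list them in order type $2^\kappa$. At stage $\xi$ we choose a thread $\eta$ from the family given by $(*_1)$, such that $D(\eta)$ is almost disjoint from the sets chosen earlier. We put $\eta$ into $\Lambda_i$, where $i$ is the index of the task. A countable set can have infinite intersection with at most $2^{\aleph_0}$ members of an almost disjoint family, since those intersections are distinct. So fewer than $2^\kappa$ candidates are excluded at any stage, and the construction goes through.
\end{proof}

We fix such a family $\Lambda$.

\subsection{The functor $\Phi$}

\begin{definition}
Let $N$ be an $R$-module.
\begin{enumerate}[(1),leftmargin=*]
\item An \emph{array} is a tuple $u=(u_t)_{t\in T}$ with $u_t\in N[n]$ for all $t\in T_n$.
\item A \emph{limit} of $u$ along $\eta$ is an element $g\in N$ with $g-\sum_{n<k}u_{\eta_n}\in N[k]$ for all $k$. The array is \emph{$i$-summable} if it has a limit along every $\eta\in\Lambda_i$.
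\item The array is \emph{small} if, for all but finitely many $n$, the elements $u_t$ $(t\in T_n)$ lie in fewer than $\kappa_n$ cosets of $N[n+1]$.
\item $\Phi(N)$ is the group of $0$-summable arrays modulo the small ones. Its mark $\Phi^i(N)$ consists of the classes of arrays that are both $0$-summable and $i$-summable.
\end{enumerate}
\end{definition}

All these properties of arrays are preserved by sums, negatives and homomorphisms. So $\Phi$ is a functor from $\rmod$ to marked groups.

\begin{lemma}\label{lem:phi}
\begin{enumerate}[(1),leftmargin=*]
\item Let $M$ be $\mu$-pure in $N$. A tuple from $M$ is a $0$-summable array in $M$ if and only if it is one in $N$. The map $\Phi(M)\to\Phi(N)$ identifies $\Phi(M)$ with a subgroup carrying the induced marks.
\item If $N$ is a $\mu$-directed union of $\mu$-pure submodules $N_j$, then $\Phi(N)=\bigcup_j\Phi(N_j)$.
\item Let $\chi$ be large and regular. Let $\fB\prec H(\chi)$ be closed under sequences of length $<\mu$, with $\mu\subseteq\fB$, and suppose that $\fB$ contains $N$, $R$ and the data fixed above. Then $M=N\cap\fB$ is $\mu$-pure in $N$, and $\Phi(M)=\Phi(N)\cap\fB$.
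\end{enumerate}
\end{lemma}
\begin{proof}
(1) Being an $i$-summable array amounts to the solvability of a system of at most $2^\kappa$ equations, so it is reflected to $M$. Smallness is reflected because $M[n]=M\cap N[n]$. This gives injectivity. Now let $u$ be a $0$-summable array in $M$, and let $u'$ be a $0$-summable and $i$-summable array in $N$ with $d=u-u'$ small. Consider the conditions that $u'$ be $0$-summable and $i$-summable, together with all the true congruences $d_t\equiv d_{t'}$ modulo $N[n+1]$ for $t,t'\in T_n$. They form a system of at most $2^\kappa$ equations with parameters $u$. A solution in $M$ shows that the class of $u$ lies in $\Phi^i(M)$.

(2) Each array lies in some $N_j$, so (1) applies.

(3) A member of $\fB$ of size $<\mu$ is a subset of $\fB$. A system of fewer than $\mu$ equations over $M$ belongs to $\fB$. If it is solvable, it has a solution in $\fB$, and hence one in $M$. Likewise, the arrays in $M$ are exactly the arrays in $N$ which belong to $\fB$.
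\end{proof}

For each $A\subseteq N$ there is such a $\fB\supseteq A$ of size at most $|A|^{<\mu}+\mu^{<\mu}$, and it can be taken to contain any further given parameter.

\subsection{Realization}

Let $E$ be the quotient of $\prod_n(C[n]/C[n+1])^{T_n}$ by the subgroup of those $d$ such that, for all but finitely many $n$, fewer than $\kappa_n$ of the entries $d_t$ $(t\in T_n)$ are non-zero. Then $E\neq0$ and $|E|<\mu$.

\begin{theorem}\label{thm:realize}
For every free marked group $W$ there is an $R$-module $G$ such that $\Phi(G)\cong E\otimes W$ as marked groups.
\end{theorem}
\begin{proof}
For $Z\subseteq T$, regard $C^Z$ as a submodule of $C^T$. Define
\[
G=C^{(T)}\otimes W+\sum_{i\in I}\sum_{\eta\in\Lambda_i}C^\eta\otimes W^i\ \leq\ C^T\otimes W,
\]
where the tensor products are over $\Z$. Fix a basis $\cB$ of $W$. An element $g$ of $C^T\otimes W$ has coordinates $g(t,b)\in C$ for $(t,b)\in T\times\cB$. Its \emph{$T$-support} and \emph{$\cB$-support} are the two projections of its set of non-zero coordinates. If $g\in G$, then its $\cB$-support is finite, and its $T$-support is covered by a finite set together with finitely many threads of $\Lambda$.

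\step1{$G[n]$ consists of the elements of $G$ all of whose coordinates lie in $C[n]$.}
Take finitely many threads $\eta\in\Lambda_{i(\eta)}$, and a finite set $Z\subseteq T$ containing their pairwise intersections. Then $(C^Z\otimes W)\oplus\bigoplus_\eta(C^{\eta\setminus Z}\otimes W^{i(\eta)})$ is a direct summand of $C^T\otimes W$, since each $W^i$ is a summand of $W$. The module $G$ is the directed union of these summands, so it is pure in $C^T\otimes W\cong(C^T)^{(\cB)}$.

\step2{There is an injective homomorphism of marked groups $\iota\colon E\otimes W\to\Phi(G)$.}
Let $d\in\prod_nC[n]^{T_n}$ and $v\in W$. Let $u(d,v)$ be the array whose entry at $t$ is $(d{\restriction}\{t\})\otimes v$. If $v\in W^i$ and $\eta\in\Lambda_i$, then by $(*_1)$ the element $(d{\restriction}\eta)\otimes v$ is a limit along $\eta$. So $u(d,v)$ is $0$-summable, and it is $i$-summable when $v\in W^i$. It is small when $d$ represents $0\in E$. This defines $\iota$.

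Now suppose that in a finite sum $\sum_bu(d^b,b)$, over distinct $b\in\cB$, some $d^b$ represents a non-zero element of $E$. For infinitely many $n$ there are then $\kappa_n$ elements $t\in T_n$ with $d^b_t\notin C[n+1]$. The corresponding entries of the sum are pairwise incongruent modulo $G[n+1]$, so the sum is not small.

\smallskip
It remains to show that $\iota$ is onto and maps each mark onto the corresponding mark. Fix a $0$-summable array $u$ in $G$. For $t\in T_n$ consider the countable set
\[
\ess(t)=\{(t',b)\in T\times\cB\mid u_t(t',b)\notin C[n+1]\}.
\]
We shall use the following consequence of the definition of a limit $g$ of $u$ along $\eta$:
\begin{equation}\label{eq:limit}
\text{if }u_{\eta_m}(t',b)=0\text{ for all }m<n,\text{ then }g(t',b)\equiv u_{\eta_n}(t',b)\bmod C[n+1].
\end{equation}
Below, ``almost all'' means all but finitely many.

\step3{For almost all $n$, the set $\cB_n=\{b\mid(t',b)\in\ess(t)\text{ for some }t\in T_n\text{ and }t'\in T\}$ has size $<\kappa_n$.}
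Suppose that this fails for all $n$ in an infinite set $J$. For $n\in J$ choose $A_n\subseteq T_n$ of size $\kappa_n$ and a map $t\mapsto b(t)$, injective on $A_n$, such that $b(t)$ occurs in $\ess(t)$. At most $\kappa$ basis elements occur in $u$, and we identify them with points of $T$. Consider the task with $i=0$ and $w(t)=b(t)$, in which $S(t)$ is the $\cB$-support of $u_t$. Let $\eta$ be a solution and $g$ a limit along $\eta$. By \ref{lem:threads}(a) and \eqref{eq:limit}, each $b(\eta_n)$ with $n\in J$ lies in the $\cB$-support of $g$. By \ref{lem:threads}(b) this support is infinite, a contradiction.

\smallskip
In all the remaining tasks, $S(t)$ is the $T$-support of $u_t$.

\step4{For almost all $n$, the set $O_n=\{t'\mid(t',b)\in\ess(t)\text{ for some }t\in T_n\setminus\{t'\}\text{ and }b\in\cB\}$ has size $<\kappa_n$.}
Otherwise there is a task with $i=0$ such that, for $n\in J$ and $t\in A_n$, we have $w(t)\neq t$ and $w(t)$ occurs in $\ess(t)$. Let $g$ be a limit along a solution $\eta$. By \eqref{eq:limit}, the $T$-support of $g$ contains $\{w(\eta_n)\mid n\in J\}$. By \ref{lem:threads}(b),(c), this set is infinite and almost disjoint from every thread of $\Lambda$, including $\eta$. This is impossible for $g\in G$.

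\smallskip
For $b\in\cB$ let $H_{n,b}=\{t\in T_n\mid(t,b)\in\ess(t)\}$.

\step5{There is a finite $F\subseteq\cB$ such that, for almost all $n$, we have $|H_{n,b}|<\kappa_n$ for all $b\notin F$.}
Otherwise there are an infinite $J$ and distinct $b_n$ $(n\in J)$ with $|H_{n,b_n}|=\kappa_n$. Solve the task with $i=0$, $A_n=H_{n,b_n}$ and $w=\mathrm{id}$. By \eqref{eq:limit}, a limit $g$ along the solution $\eta$ has $g(\eta_n,b_n)\neq0$ for all $n\in J$. So its $\cB$-support is infinite, a contradiction.

\smallskip
For $b\in F$ put $d^b_t=u_t(t,b)$, and let $e_b\in E$ be the class of $d^b$.

\step6{The class of $u$ is $\iota(\sum_{b\in F}e_b\otimes b)$. In particular, $\iota$ is onto.}
Put $Z_n=O_n\cup\bigcup\{H_{n,b}\mid b\in\cB_n\setminus F\}$. By $(*_3)$--$(*_5)$ and the regularity of $\kappa_n$, for almost all $n$ we have $|Z_n\times\cB_n|<\kappa_n$. Moreover, for $t\in T_n$,
\begin{equation}\label{eq:ess}
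\ess(t)\subseteq(Z_n\times\cB_n)\cup(\{t\}\times F).
\end{equation}
So, modulo $C[n+1]$, the entries of $u-\sum_{b\in F}u(d^b,b)$ at level $n$ are supported on countable subsets of $Z_n\times\cB_n$. By $(*_1)$ they lie in at most $(|Z_n\times\cB_n|+|C|)^{\aleph_0}<\kappa_n$ cosets of $G[n+1]$. Hence this difference is small.

\step7{If $u$ is also $i$-summable, then $\sum_{b\in F}e_b\otimes b\in E\otimes W^i$.}
Since $W/W^i$ is free, it is enough to show that $\sum_{b\in F}\ell(b)e_b=0$ for each homomorphism $\ell\colon W\to\Z$ vanishing on $W^i$. Write $\ell$ also for the induced map $C^T\otimes W\to C^T$. By \eqref{eq:ess}, the element $\sum_{b\in F}\ell(b)e_b$ is represented by $(\ell(u_t)(t))_{t\in T}$.

Suppose that it is non-zero. Then for all $n$ in an infinite set $J$, the set $A_n=\{t\in T_n\mid\ell(u_t)(t)\notin C[n+1]\}$ has size $\kappa_n$. Solve the corresponding task with index $i$ and $w=\mathrm{id}$, and let $g$ be a limit along the solution $\eta\in\Lambda_i$. By \eqref{eq:limit}, $\ell(g)(\eta_n)\neq0$ for all $n\in J$. But $\ell$ kills $C^\zeta\otimes W^i$ for every $\zeta\in\Lambda_i$. So the support of $\ell(g)$ is covered by a finite set and finitely many threads of $\Lambda\setminus\Lambda_i$, and it meets $\eta$ in a finite set. This contradiction finishes the proof.
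\end{proof}

\subsection{A class that is not almost stable}

\begin{theorem}\label{thm:unstable}
In Context~\ref{ctx:ring}, there is a $\mu$-AEC of $R$-modules which is almost $(\lambda,\kappa)$-stable for no good $\lambda$.
\end{theorem}
\begin{proof}
Let $\K=\{N\mid\Phi(N)\in\mathbf W_E\}$. Put $M\lk N$ if $M$ is $\mu$-pure in $N$ and $\Phi(M)\sqsubseteq\Phi(N)$. The class is non-empty by Theorem~\ref{thm:realize}. By Fact~\ref{fact:pure} and Lemmas~\ref{lem:unions} and~\ref{lem:phi}, $\lk$ is a partial order satisfying coherence and the axiom of unions.

For the L\"owenheim--Skolem axiom, take $\fB$ as in Lemma~\ref{lem:phi}(3), containing also $E$, $X$ and an isomorphism $\Phi(N)\to E\otimes W(X)$. We have $E\subseteq\fB$ and $X^\omega\cap\fB=(X\cap\fB)^\omega$. So the isomorphism maps $\Phi(N\cap\fB)$ onto $E\otimes W(X\cap\fB)$, and $N\cap\fB\lk N$.

We regard arrays as $\kappa$-tuples. Put $u<_Nu'$ if $u,u'$ are $0$-summable arrays and some isomorphism $\Phi(N)\to E\otimes W(X)$ sends their classes to $e\otimes\hat x$ and $e'\otimes\hat x'$, with $e,e'\neq0$ and $x<x'$. This relation is invariant by Lemmas~\ref{lem:iso} and~\ref{lem:phi}(1).

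Given a good $\lambda$, take $X_0\subseteq X$ as in Fact~\ref{fact:cuts} and colour $X$. By Theorem~\ref{thm:realize} there is $N$ with $\Phi(N)\cong E\otimes W(X)$. Fix $e\neq0$, and let $u^x$ represent $e\otimes\hat x$. Choose $M\lk N$ of size $\lambda$ containing all entries of the arrays $u^x$ with $x\in X_0$. By Lemma~\ref{lem:invariant}(1), the arrays $u^x$ $(x\in X)$ have more than $\lambda$ types over $M$.
\end{proof}

\section{Relations that refine direct summands}

In this section the underlying class is all of $\rmod$. The strong submodel relation will allow transfinite heights to change, but will preserve how they are related to one another. We treat two cases at once.

\begin{context}\label{ctx:heights}
We are in one of the following situations.
\begin{enumerate}[(A),leftmargin=*]
\item $R$, $\mu$ and $\Phi$ are as in Section~\ref{sec:rings}, and $\gamma=\kappa$. For $a,a'\in\Phi(N)$ put $a'\lhd a$ if either $a'\in\Phi^{\mathsf l}(N)$, $a\in\Phi^{\mathsf r}(N)$ and $a'+a\in\Phi^+(N)$, or $a'\in\Phi^{\mathsf r}(N)$, $a\in\Phi^{\mathsf l}(N)$ and $a'+a\in\Phi^-(N)$.
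\item $R=\Z$, $\mu=\aleph_1$, $\Phi(N)=N$ and $\gamma=1$. Put $a'\lhd a$ if $pa'=a$, for a fixed prime $p$.
\end{enumerate}
\end{context}

In both cases the elements of $\Phi(N)$ are represented by $\gamma$-tuples, and Lemma~\ref{lem:phi} holds (in case (B), without reference to marks or arrays). The relation $\lhd$ is preserved by homomorphisms and reflected by $\mu$-pure embeddings, and $0\lhd0$.

Put $\hgt_N(a)=\infty$ if there is an infinite sequence $a\rhd a_1\rhd a_2\rhd\cdots$ in $\Phi(N)$. Otherwise put $\hgt_N(a)=\sup\{\hgt_N(a')+1\mid a'\lhd a\}$. In case (B) this is the usual transfinite $p$-height. Homomorphisms do not decrease heights, and $\hgt_N(0)=\infty$. The ordinals occurring as heights in $N$ form an ordinal $o(N)$.

\begin{lemma}\label{lem:long}
The ordinals $o(N)$ are unbounded.
\end{lemma}
\begin{proof}
In case (B) there are reduced $p$-groups of every length \cite[Chapter~10]{fuchs}. In case (A), let $D$ be the tree of finite decreasing sequences of ordinals below $\theta$, and let $W=\Z[D]$. Let $\partial$ be the endomorphism sending each node to its predecessor and the root to $0$. Let $W^{\mathsf l}$ and $W^{\mathsf r}$ be spanned by the nodes of even and of odd length. Put $W^+=(1+\partial)W^{\mathsf l}$ and $W^-=(1+\partial)W^{\mathsf r}$, and let the remaining marks other than $W^0$ be zero. This marked group is free, so $E\otimes W\cong\Phi(N)$ for some $N$.

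In $E\otimes W$ we have $a'\lhd a$ if and only if $a'$ lies in $E\otimes W^{\mathsf l}$ or $E\otimes W^{\mathsf r}$, and $\partial a'=a$. In that case each node occurring in $a$ has a successor occurring in $a'$. As $D$ has no infinite branch, non-zero elements have ordinal height. For $e\neq0$, the height of $e\otimes\emptyset$ is at least the rank of $D$, which is $\theta$.
\end{proof}

Let $\mathcal R$ consist of the following relations on $\mathrm{Ord}\cup\{\infty\}$:
\begin{enumerate}[(i),leftmargin=*]
\item $\alpha\leq\beta$;
\item $\alpha=0$, and $\alpha=\beta+1<\infty$;
\item for each formula $\psi$ of set theory, the relation which holds when $\alpha_0$ is a limit ordinal, $\alpha_1,\dots,\alpha_n<\alpha_0$ and $L_{\alpha_0}\models\psi(\alpha_1,\dots,\alpha_n)$.
\end{enumerate}
Relation (i) alone would suffice for Theorem~\ref{intro:main}; the others are needed for item (3) below. Put $M\lk N$ if $M$ is $\mu$-pure in $N$ and, for all $\rho\in\mathcal R$ and $a_0,\dots,a_n\in\Phi(M)$,
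\[
\rho(\hgt_M(a_0),\dots,\hgt_M(a_n))\iff\rho(\hgt_N(a_0),\dots,\hgt_N(a_n)).
\]
We use two standard facts about $L_\alpha$ for limit $\alpha$ (see \cite[Chapter~13]{jech}). Each element of $L_\alpha$ is definable in $L_\alpha$ from ordinals. Each well-founded model of the theory of $L_\alpha$ is isomorphic to $L_\beta$ for a limit ordinal $\beta$.

\begin{theorem}\label{thm:heights}
In Context~\ref{ctx:heights} we have:
\begin{enumerate}[(1),leftmargin=*]
\item $(\rmod,\lk)$ is a $\mu$-AEC, and $\lk$ refines direct summands.
\item No relation ${\lk'}\subseteq{\lk}$ which makes $\rmod$ a $\mu'$-AEC is syntactic. In particular, $\lk$ is not syntactic, and it refines $\lambda$-purity for no $\lambda$.
\item If $\lambda$ is good and $(\lambda^+)^L=\lambda^+$, then $(\rmod,\lk)$ is not almost $(\lambda,\gamma)$-stable.
\end{enumerate}
\end{theorem}
\begin{proof}
Transitivity and coherence are clear. If $M$ is a direct summand of $N$, then the inclusion and a retraction show that $\hgt_M$ and $\hgt_N$ agree on $\Phi(M)$. So $M\lk N$.

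Let $M$ be the union of a $\mu$-directed $\lk$-system $(M_j)$. Each $M_j$ is $\mu$-pure in $M$, and $\Phi(M)=\bigcup_j\Phi(M_j)$. Write $\hgt_j$ for $\hgt_{M_j}$. The preorders $\hgt_j(a)\leq\hgt_j(b)$ cohere, and their union is a total preorder $\leq^*$ on $\Phi(M)$.

\step1{$a\leq^*b$ if and only if $\hgt_M(a)\leq\hgt_M(b)$.}
Suppose that $a\leq^*b$ and $a'\lhd a$. Working in some $M_j$ that contains representatives of all three elements, we find $b'\lhd b$ with $a'\leq^*b'$. If $\hgt_M(a)=\infty$, iterating this gives $\hgt_M(b)=\infty$. If $\hgt_M(a)$ is an ordinal, induction on it gives $\hgt_M(a)\leq\hgt_M(b)$.

Now suppose that $a<^*b$. Then $\hgt_j(a)<\infty$ whenever it is defined. An infinite $\lhd$-descending sequence would lie in one $\Phi(M_j)$, so $\hgt_M(a)<\infty$. In some $M_j$ we find $b'\lhd b$ with $a\leq^*b'$. Thus $\hgt_M(a)\leq\hgt_M(b')$, and either $\hgt_M(b')<\hgt_M(b)$ or $\hgt_M(b)=\infty$. In both cases $\hgt_M(a)<\hgt_M(b)$.

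\step2{$M_j\lk M$, and the axiom of unions holds.}
Since $\hgt(0)=\infty$, having height $\infty$ is determined by relation (i). So the inclusions induce strictly increasing maps $e_{jk}\colon o(M_j)\to o(M_k)$. By $(*_1)$, $o(M)$ is their direct limit, with maps $e_j$ sending $\hgt_j(a)$ to $\hgt_M(a)$. The $e_{jk}$ preserve zero and the successor relation, and therefore so does $e_j$.

Let $\alpha<o(M_j)$ be a limit ordinal. By (iii), the ordinals $e_{jk}(\alpha)$ are limits, and the maps between them extend uniquely to elementary embeddings between the structures $L_{e_{jk}(\alpha)}$. The direct limit of these structures is well-founded, because the system is $\aleph_1$-directed. So it is some $L_\beta$ with $\beta$ a limit ordinal, and comparing ordinals gives $\beta=e_j(\alpha)$. Thus $e_j{\restriction}\alpha$ extends to an elementary embedding $L_\alpha\to L_{e_j(\alpha)}$. It follows that $e_j$ preserves all relations in $\mathcal R$ and their negations, so $M_j\lk M$.

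If moreover $M_j\lk N$ for all $j$, then $M$ is $\mu$-pure in $N$. Each finite tuple from $\Phi(M)$ lies in some $\Phi(M_j)$, so $M\lk N$.

\step3{The L\"owenheim--Skolem axiom holds.}
Let $M=N\cap\fB$ be as in Lemma~\ref{lem:phi}(3), and let $c$ be the transitive collapse of $\fB$. Take $a\in\Phi(M)=\Phi(N)\cap\fB$. If $\hgt_N(a)=\infty$, then a witnessing sequence lies in $\fB$, so $\hgt_M(a)=\infty$. Otherwise, by elementarity, each ordinal in $\fB$ below $\hgt_N(a)$ is at most $\hgt_N(a')$ for some $a'\lhd a$ in $\fB$. By induction we get $\hgt_M(a)=c(\hgt_N(a))$. Since $c(L_\alpha)=L_{c(\alpha)}$ for $\alpha\in\fB$, all relations in $\mathcal R$ are preserved and reflected. So $M\lk N$, and (1) is proved.

\step4{Item (2) holds.}
Consider the relation between $\gamma$-tuples which holds when both represent elements of $\Phi(N)$ and the first element has the smaller height. It is invariant, and it has long chains by Lemma~\ref{lem:long}. So Lemma~\ref{lem:invariant}(2) applies. If $\lk$ refined $\lambda$-purity, we could take $\lambda$ regular and let $\lk'$ be $\lambda$-purity, contradicting Fact~\ref{fact:pure}.

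\step5{Item (3) holds.}
Choose $N$ with $o(N)>\lambda^+$. For $\alpha\leq\lambda^+$ let the tuple $\bar a_\alpha$ represent an element of height $\alpha$. Take $M\lk N$ of size $\lambda$ containing $\bar a_{\lambda^+}$ and all $\bar a_\alpha$ with $\alpha<\lambda$. Let $\psi(\alpha,\beta)$ say that $\alpha$ belongs to the $\beta$th set in the canonical well-ordering of $L$. The corresponding relation (iii) is invariant. So, by Lemma~\ref{lem:invariant}(1), for $\beta<\lambda^+$ the type of $\bar a_\beta$ over $M$ determines the set
\[
\{\alpha<\lambda\mid L_{\lambda^+}\models\psi(\alpha,\beta)\}.
\]
Every constructible subset of $\lambda$ has this form, and there are $\lambda^+$ of them.
\end{proof}

Case (B) of Theorem~\ref{thm:heights} is Theorem~\ref{intro:heights}.

\section{Pure semisimple rings}\label{sec:pss}

In this section we prove the positive half of Theorem~\ref{intro:main}. It needs neither tameness nor amalgamation.

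\begin{proposition}\label{prop:pss}
Let $R$ be left pure semisimple, and let $\cK=(\K,\lk)$ be a $\mu$-AEC of $R$-modules.
\begin{enumerate}[(1),leftmargin=*]
\item If $\nu=|\gamma|+|R|+\aleph_0$ and $\lambda=\lambda^\nu$ is infinite, then $\cK$ is almost $(\lambda,\gamma)$-stable.
\item The relation $\lk$ is $\kappa$-syntactic for every good $\kappa$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $N\in\K$, and write $N=\bigoplus_{j\in J}N_j$ as in Fact~\ref{fact:pss}(2). The $N_j$ have at most $|R|+\aleph_0$ isomorphism types. For $J'\subseteq J$ put $N_{J'}=\bigoplus_{j\in J'}N_j$.

(1) Let $M\lk N$ have size $\lambda$, and choose $J_0$ of size at most $\lambda$ with $M\leq N_{J_0}$. Form $J_1$ by adding to $J_0$, for each isomorphism type, $\nu^+$ further indices of that type, or all of them if there are fewer. Then $|N_{J_1}|\leq\lambda$. A $\gamma$-tuple involves at most $\nu$ summands. So a permutation of isomorphic summands with indices outside $J_0$ moves it into $N_{J_1}$. This permutation is an automorphism of $N$ fixing $M$. Hence there are at most $\lambda^{|\gamma|}\leq\lambda$ types.

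(2) Let $\bar a\in N^\kappa$. Call a submodule of $N$ \emph{suitable} if it is pure, contains $\bar a$, and has size at most $\kappa$.

\step1{There is a submodule $D\ni\bar a$ of size at most $\kappa$ such that every suitable $D_1\supseteq D$ is isomorphic to $D$ over $\bar a$.}
Let $\mathcal P$ be the set of types occurring more than $\kappa$ times among the $N_j$. Choose $J_0$ of size at most $\kappa$ with $\bar a$ in $N_{J_0}$, containing all indices whose type is not in $\mathcal P$. Form $J_1$ by adding $\kappa$ further indices of each type in $\mathcal P$, and put $D=N_{J_1}$. A suitable $D_1\supseteq D$ is pure-injective, and hence a summand of $N$. So $D_1=D\oplus D'$, where $D'$ is a summand of $N_{J\setminus J_1}$. By Fact~\ref{fact:pss}(2),(3), $D'$ is a direct sum of at most $\kappa$ modules with types in $\mathcal P$. Therefore $D_1$ and $D$ are isomorphic over $N_{J_0}$.

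\step2{Every subset of $N$ of size at most $\kappa$ lies in a suitable $D_1\lk N$.}
Build an increasing chain of length $\mu$ of submodules of size at most $\kappa$ which contain the subset and $\bar a$, and which are alternately pure in $N$ and $\lk N$. Its union is as required, by coherence and the axiom of unions.

\smallskip
Let $\Theta$ be the set of isomorphism types of pairs $(D,\bar d)$ such that $D\in\K$, $|D|\leq\kappa$, and $\bar d\in D^\kappa$ enumerates a $\lk$-submodel of $D$. Let $\varphi(\bar x)\in\Linf$ say the following: there is a $\kappa$-tuple $\bar y$ such that, for every pure submodule $D_1$ of size at most $\kappa$ containing $\bar x$ and $\bar y$, the type of $(D_1,\bar x)$ is in $\Theta$.

If $D_1\lk N$ is suitable, then by coherence and transitivity $\bar a$ enumerates a $\lk$-submodel of $N$ if and only if the type of $(D_1,\bar a)$ is in $\Theta$. So, by $(*_2)$, $\varphi(\bar a)$ implies that $\bar a$ enumerates a $\lk$-submodel. Conversely, if $\bar a$ does so, then by $(*_1)$ and $(*_2)$ an enumeration of $D$ witnesses $\varphi(\bar a)$.
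\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro:main}]
Assume (1). Proposition~\ref{prop:pss} gives (2) and (3), and (3) implies (4). Every pure submodule is a direct summand, so (5) holds with $\lambda=\aleph_0$.

Assume that (1) fails. Then (2) fails by Theorem~\ref{thm:unstable}, and (3), (4) and (5) fail by case (A) of Theorem~\ref{thm:heights}.
\end{proof}

We close with two problems that our arguments do not settle.

\begin{question}
Does every ring that is not left pure semisimple have a $\mu$-AEC of modules which is not almost stable in length $1$? Does it have one with a monster model which is not almost stable in some length?
\end{question}

\begin{question}
Is it consistent, relative to large cardinals, that every $\mu$-AEC $(\rmod,\lk)$ in which $\lk$ refines direct summands is almost stable?
\end{question}

\end{document}
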